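\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Quadratic tangent cones that are not Cohen-Macaulay]{Sharp multiplicity bounds for quadratic tangent cones that are not Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the tangent cone of a numerical semigroup $H$ with $n$ minimal generators is quadratic and not Cohen-Macaulay, then $n+3\le e(H)\le 2^{n-2}$. Both bounds are attained for every $n\ge5$, and we determine all the semigroups that attain the upper one. We also construct semigroups with prescribed tangent cones. It follows that a Koszul tangent cone need not be $G$-quadratic, that its Hilbert function may decrease, and that the Koszul property depends on the field.
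\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a numerical semigroup, that is, a submonoid of $\NN$ with finite complement, and let $a_1<\dots<a_n$ be its minimal generators. Then $n$ is the embedding dimension of $H$ and $e(H)=a_1$ is its multiplicity. Fix an arbitrary field $K$ and let $\mm$ be the maximal monomial ideal of $K[H]\subset K[t]$. We write the tangent cone as
$$R_H=\gr_\mm K[H]=K[x_1,\dots,x_n]/I_H^*,$$
where $I_H^*$ is the ideal of initial forms of the toric ideal $I_H$. We call $H$ quadratic if $I_H^*$ is generated by quadrics, Koszul if $K$ has a linear resolution over $R_H$, and $G$-quadratic if $I_H^*$ has a Gr\"obner basis of quadrics in some system of coordinates.

Herzog and Stamate \cite{HS} showed that a quadratic semigroup satisfies $n\le e(H)\le 2^{n-1}$. Stamate \cite{St} proved that its tangent cone is Cohen-Macaulay when $n\le4$. For $n=5$ he described the exceptions by a case analysis, and all of them have multiplicity $8$. For larger $n$ he built exceptions of multiplicity $2^{n-2}$ and asked whether such constructions account for all of them. Later Sammartano \cite[Theorem 3]{Sam} proved that if $I_H^*$ is generated in degrees at most $d$ and is not a complete intersection, then $e(H)\le d^{n-1}-(d-1)d^{n-3}$, and that $R_H$ is Cohen-Macaulay in case of equality.

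In Corollary \ref{cor:d} we show that the weaker condition $e(H)>d^{n-1}/2$ already makes $R_H$ Cohen-Macaulay. This threshold is optimal for all even $d$ and all $n\ge5$. For quadratic $H$ with $R_H$ not Cohen-Macaulay, Theorem \ref{thm:bounds} gives the sharp bounds
$$n+3\le e(H)\le 2^{n-2},$$
and Theorem \ref{thm:class} classifies, for every $n$, those $H$ with $e(H)=2^{n-2}$. The interval is empty for $n\le4$ and is the single point $8$ for $n=5$. Thus these two theorems contain \cite[Proposition 1.5 and Theorem 1.8]{St}, and they also supply a boundary case missing from the latter statement (Corollary \ref{cor:five}). They answer Stamate's question in the negative for every $n\ge6$. We do not classify the exceptions of smaller multiplicity, but Corollary \ref{cor:flag} shows that every flag complex of dimension at least two produces one.

Section \ref{sec:koszul} is based on a construction of semigroups with prescribed tangent cone. By \cite[Theorem 2.4]{St}, Koszul semigroups with $n=5$ are $G$-quadratic if $K$ is algebraically closed of characteristic $\ne2$, and it is asked there whether this holds for all $n$. Theorem \ref{thm:mobius} gives a counterexample over every field of characteristic $\ne2$. The same semigroup is not Koszul in characteristic $2$; no such dependence on the field was known in \cite{HS}. In characteristic $2$ there is a counterexample already for $n=5$ (Proposition \ref{prop:char2}). Finally, the Hilbert function of a quadratic $R_H$ does not decrease when $n\le5$, by \cite{St}. Semigroups with decreasing Hilbert function are well known, see \cite{HW} and \cite{OST}, and we obtain some for which $I_H^*$ is generated by quadratic monomials.

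\section{Multiplicity and the Cohen-Macaulay property}
\label{sec:cm}

A factorization of $h\in H$ is an expression of $h$ as a sum of minimal generators, and $\ord(h)$ is the largest number of summands in a factorization. The ring $R_H$ has a basis indexed by $H$, in which $h$ has degree $\ord(h)$. The product of the basis elements $h$ and $h'$ is the basis element $h+h'$ if $\ord(h+h')=\ord(h)+\ord(h')$, and is zero otherwise. In particular, $I_H^*$ is spanned by initial forms of binomials in $I_H$. Since $x_1$ is a parameter for $R_H$, one has the following criterion.

\begin{Proposition}[Garcia \cite{Ga}, Herzog \cite{He}]
\label{prop:garcia}
The ring $R_H$ is Cohen-Macaulay if and only if $\ord(h+a_1)=\ord(h)+1$ for all $h\in H$.
\end{Proposition}

For each $i=2,\dots,n$ choose a relation
\begin{equation}
\label{eq:rel}
d_ia_i=\sum_{j=1}^n m_{ij}a_j,\qquad m_{ij}\in\NN,\quad m_{ii}=0,\quad \sum_{j=1}^n m_{ij}\ge d_i>0.
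\end{equation}
Let $P=(m_{ij}/d_i)_{2\le i,j\le n}$ and $\Delta=d_2\cdots d_n\det(1-P)$. The last part of the next proof is the ``least action'' argument from chip-firing, see \cite{GK} for that theory and \cite{OPV} for the related lattice ideals.

\begin{Theorem}
\label{thm:det}
Let $H$ be any numerical semigroup.
\begin{enumerate}
\item[(i)] We have $0<\Delta\le d_2\cdots d_n$. Equality holds if and only if the digraph on $\{2,\dots,n\}$ with an arrow $i\to j$ whenever $m_{ij}>0$ is acyclic.
\item[(ii)] $e(H)$ divides $\Delta$, and if $e(H)=\Delta$, then $R_H$ is Cohen-Macaulay.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Let $\rho$ be the spectral radius of $P$. By the Perron--Frobenius theorem, $vP=\rho v$ for some nonzero row vector $v\ge0$. Then \eqref{eq:rel} gives
$$(1-\rho)\sum_{i\ge2}v_ia_i=a_1\sum_{i\ge2}v_im_{i1}/d_i.$$
Let $i$ be the least index with $v_i>0$. By \eqref{eq:rel}, $m_{ij}>0$ for some $j<i$. If $j\ge2$, then $\rho v_j>0$, contrary to the choice of $i$. Hence $m_{i1}>0$ and $\rho<1$. Therefore $\det(1-P)=\exp(-\sum_{k\ge1}\tr(P^k)/k)$. The traces are nonnegative, and they all vanish exactly when the digraph is acyclic.

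(ii) Let $\Lambda=\{v\in\ZZ^n:\sum v_ja_j=0\}$, and let $r_i\in\Lambda$ have $i$th coordinate $-d_i$ and $j$th coordinate $m_{ij}$ for $j\ne i$. Deleting the first coordinate identifies $\Lambda$ with a subgroup of index $a_1$ in $\ZZ^{n-1}$, and the span of $r_2,\dots,r_n$ with a subgroup of index $\Delta$. So $a_1$ divides $\Delta$, and if $a_1=\Delta$, then the $r_i$ generate $\Lambda$.

Assume this is the case and let $h\in H$. Let $\alpha\in\NN^n$ be a longest factorization of $h+a_1$, and let $\beta$ be a factorization of $h+a_1$ with $\beta_1>0$. Write $\beta-\alpha=\sum c_ir_i$ with $c_i\in\ZZ$, and put
$$\gamma=\alpha+\sum_{c_i>0}c_ir_i=\beta+\sum_{c_i<0}|c_i|r_i .$$
The only negative coordinate of $r_i$ is the $i$th. Hence $\gamma_j\ge\alpha_j$ if $c_j\le0$, $\gamma_j\ge\beta_j$ if $c_j\ge0$, and $\gamma_1\ge\beta_1>0$. Each $r_i$ has nonnegative coordinate sum, so $\gamma$ is a longest factorization of $h+a_1$. As it involves $a_1$, we get $\ord(h+a_1)=\ord(h)+1$.
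\end{proof}

\begin{Corollary}
\label{cor:d}
If $I_H^*$ is generated in degrees at most $d$ and $e(H)>d^{n-1}/2$, then $R_H$ is Cohen-Macaulay.
\end{Corollary}

\begin{proof}
As observed in \cite[Lemma 1.6]{HS} and in the proof of \cite[Theorem 3]{Sam}, one can take all $d_i\le d$. Indeed, $x_i^{a_1}\in I_H^*$, so a power of $x_i$ of degree at most $d$ is a term of the initial form of a binomial in $I_H$. After cancelling common factors this binomial gives \eqref{eq:rel}. Now $\Delta<2e(H)$, hence $\Delta=e(H)$.
\end{proof}

If $H$ is quadratic, then $2a_i$ is thus a sum of other generators for each $i\ge2$. It follows that every $h\in H$ has a longest factorization in which none of $a_2,\dots,a_n$ is repeated: among the longest ones, maximize the sum of the squares of the summands. We call such a factorization \emph{reduced}.

\begin{Theorem}
\label{thm:bounds}
Let $H$ be a quadratic numerical semigroup of embedding dimension $n$ such that $R_H$ is not Cohen-Macaulay. Then $n+3\le e(H)\le2^{n-2}$. Both bounds are attained for every $n\ge5$.
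\end{Theorem}

\begin{proof}
The upper bound is Corollary \ref{cor:d}. Choose $h\in H$ with $\ord(h+a_1)\ge\ord(h)+2$. Then $h\ne0$, and no longest factorization of $h+a_1$ involves $a_1$. So a reduced one contains three distinct generators $a,b,c$. None of $a+b$, $a+c$, $b+c$ lies in $a_1+H$, for otherwise a substitution would give a longest factorization involving $a_1$. Together with $0,a_2,\dots,a_n$, these are $n+3$ distinct elements of $H\setminus(a_1+H)$, a set of cardinality $a_1$.

Sharpness is shown in Proposition \ref{prop:constr} and Corollary \ref{cor:flag}(i).
\end{proof}

To describe the extremal semigroups we need some notation. A \emph{chain} is a sequence of positive integers $b_0,\dots,b_r$ such that, for every $i\ge1$, the number $2b_i$ is a sum of at least two of $b_0,\dots,b_{i-1}$ (repetitions allowed), while $b_i$ is not in the group they generate. Put
$$L_i=\langle b_0,\dots,b_i\rangle,\quad L=L_r,\quad G_i=\ZZ L_i,\quad F_i=b_1+\dots+b_i-b_0 .$$
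Then $G_{i-1}=2G_i$, so each $x\in G_r$ has a unique \emph{normal form}
$$x=\lambda(x)b_0+\sum_{b\in U(x)}b,\qquad \lambda(x)\in\ZZ,\quad U(x)\subset\{b_1,\dots,b_r\}.$$
We call $U(x)$ the \emph{support} of $x$ and set $\deg x=\lambda(x)+|U(x)|$. The \emph{level} of $x$ is the least $i$ with $x\in G_i$.

A sum of normal forms is normalized by repeatedly rewriting $2b_i$ in terms of earlier generators. Hence $\lambda$ and $\deg$ are superadditive, $x\in L$ if and only if $\lambda(x)\ge0$, and in that case $\deg x$ is the largest length of a factorization of $x$ in $L$. We use the following consequences throughout.
\begin{enumerate}
\item[(C1)] $L\cap G_i=L_i$. If $j\ge1$ and $b_j\notin U(x)$, then $x+b_j\in L$ if and only if $x\in L$.
\item[(C2)] For $x\in G_i$ we have $x\notin L$ if and only if $F_i-x\in L$.
\item[(C3)] For $i\ge1$ the level of $2b_i$ is $i-1$. For $i\ge2$ we have $2b_i-b_{i-1}\in L_{i-2}\setminus\{0\}$.
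\end{enumerate}
If $G_r=\ZZ$, then $L$ is a numerical semigroup of multiplicity $b_0=2^r$. These are the quadratic complete intersections of \cite[Section 2]{HS}.

\begin{Proposition}
\label{prop:constr}
Let $b_0,\dots,b_r$ be a chain with $G_r=\ZZ$, let $T\subset\{1,\dots,r\}$ with $|T|\ge3$, and put $y=\sum_{i\in T}b_i-b_0$. Assume that
\begin{equation}
\label{eq:T}
2y\in L\quad\text{and}\quad y+b_i\in L\ \text{ for all } i\in T .
\end{equation}
Then $H=\langle b_0,\dots,b_r,y\rangle$ has embedding dimension $r+2$ and multiplicity $2^r$, the ideal $I_H^*$ has a quadratic Gr\"obner basis, and $R_H$ is not Cohen-Macaulay. Condition \eqref{eq:T} always holds for $T=\{1,\dots,r\}$.
\end{Proposition}

\begin{proof}
Name the variables $x_0,\dots,x_r,w$ and use the lexicographic order with $w>x_r>\dots>x_0$. Since $\deg y\ge2$, superadditivity shows that $I_H^*$ contains $w^2$, $wx_0$ and $wx_i$ for $i\in T$. It also contains a quadric with leading term $x_i^2$ for each $i\ge1$. The monomials divisible by none of these terms are $x_0^\lambda\prod_{i\in U}x_i$ with $U\subset\{1,\dots,r\}$, and $w\prod_{i\in U}x_i$ with $U\subset\{1,\dots,r\}\setminus T$. They span $R_H$, and by uniqueness of normal forms they correspond to distinct elements of $H$. So they are a basis, the listed quadrics are a Gr\"obner basis, and the $r+2$ generators are minimal. The least generator is $b_0$, and $x_0w=0$ shows that $R_H$ is not Cohen-Macaulay. If $T=\{1,\dots,r\}$, then $y=F_r$ and \eqref{eq:T} follows from (C2).
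\end{proof}

The family in \cite[Proposition 1.7]{St} is the case where $T=\{1,\dots,r\}$ and $2b_i\in b_{i-1}+\NN b_0$ for all $i$.

A \emph{quadratic gluing} of a numerical semigroup $H$ is a semigroup $H'=\langle 2H,\ell\rangle$, where $\ell\in H$ is odd and is not a minimal generator. It has one more generator and twice the multiplicity. By \cite[Theorem 2.3]{HS}, $R_{H'}\cong R_H[x]/(x^2-q)$ for some $q\in(R_H)_2$, and $I_{H'}^*$ is generated by quadrics, or has a quadratic Gr\"obner basis, exactly when $I_H^*$ does. Being free of rank two over $R_H$, the ring $R_{H'}$ is Cohen-Macaulay exactly when $R_H$ is.

\begin{Example}
The chain $16,24,20,18,17$ and the set $T=\{2,3,4\}$ give $y=39$. Here \eqref{eq:T} holds, since $59=24+18+17$, $57=20+20+17$, $56=20+18+18$ and $78=16+24+20+18$. The semigroup $\langle16,17,18,20,24,39\rangle$ has two odd generators, so it is not a quadratic gluing. Nor does it arise from a full set $T$, because $H^0_\mm(R_H)$ has length $2^{r-|T|}=2$.
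\end{Example}

\begin{Theorem}
\label{thm:class}
For a numerical semigroup $H$ of embedding dimension $n$ the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is quadratic, $R_H$ is not Cohen-Macaulay, and $e(H)=2^{n-2}$;
\item[(ii)] $H$ is obtained from a semigroup as in Proposition \ref{prop:constr} by a possibly empty sequence of quadratic gluings.
\end{enumerate}
All these semigroups are $G$-quadratic.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:constr} and the properties of gluings just recalled, (ii) implies (i) and the last assertion. The implication (i)$\Rightarrow$(ii) occupies Section \ref{sec:proof}.
\end{proof}

\begin{Corollary}
\label{cor:five}
The quadratic semigroups of embedding dimension at most $5$ whose tangent cone is not Cohen-Macaulay are exactly the semigroups
$$\langle\, 8,\ 4u',\ 4u+2u',\ 4u''+2u+(1+2\epsilon)u',\ 4u''+6u+(7+2\epsilon)u'-8\,\rangle$$
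with $u\ge1$, $u'\ge3$ odd, $\epsilon\in\{0,1\}$ and $u''\ge1-\epsilon$.
\end{Corollary}

\begin{proof}
Theorem \ref{thm:bounds} forces $n=5$ and $e(H)=8$. In Theorem \ref{thm:class} we then have $r=3$, $T=\{1,2,3\}$ and no gluing. By (C3), the chains in question are given by $b_0=8$, $2b_1=u'b_0$, $2b_2=b_1+ub_0$ and $2b_3=b_2+\epsilon b_1+u''b_0$, with parameters as stated.
\end{proof}

In \cite[Theorem 1.8]{St} the parameter $u''$ is required to be positive. The case $\epsilon=1$, $u''=0$ has to be added there; it contains $\langle8,10,11,12,25\rangle$.

\begin{Corollary}
The multiplicities of the quadratic semigroups of embedding dimension $6$ whose tangent cone is not Cohen-Macaulay are exactly $9,10,11,12$ and $16$.
\end{Corollary}

\begin{proof}
Let $h$ be least with $\ord(h+a_1)\ge\ord(h)+2$. Reduced factorizations of $h$ and $h+a_1$ then share no generator. If the first uses $p$ of $a_2,\dots,a_6$, the second uses at least $p+2$ of them. Also $p\ne0$, since $\ord(sa_1)=s$. Hence $p=1$, and some $x_j$ with $j\ge2$ is killed by a power of $x_1$. So $R_H/(x_j)$ is a quadratic algebra of multiplicity $e(H)$. Its initial ideal for the reverse lexicographic order with $x_6>\dots>x_1$ contains $x_i^2$ for $i\ne1,j$. If it contains no other quadratic monomial, the algebra is a complete intersection and $e(H)=16$. Otherwise $e(H)\le12$. Theorem \ref{thm:bounds} gives $e(H)\ge9$ and shows that $9$ and $16$ occur.

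By \cite[Table 1]{St}, for $e=10,11,12$ there is a $5$-generated quadratic semigroup $H_0$ of multiplicity $e$ such that $R_{H_0}$ is Cohen-Macaulay with $h$-polynomial of degree $3$. Take $w\in H_0\setminus(e+H_0)$ of order $3$ and put $y=w-e$. Subtracting $e$ from an element of order $s\ge4$ gives an element of $H_0$ of order $s-1$. Hence $2y$ and all $y+a$, with $a$ a generator, lie in $H_0$ and have order at least $3$. The tangent cone of $H_0\cup\{y\}$ is therefore $R_{H_0}$ with one new variable that annihilates all the variables.
\end{proof}

\begin{Remark}
Corollary \ref{cor:d} is sharp for every even $d=2c$ and $n=r+2\ge5$. Let $b_0=d^r$ and $b_i=d^r+d^{r-i}$ for $1\le i\le r$, so that $db_1=(d+1)b_0$ and $db_i=(d-1)b_0+b_{i-1}$ for $i\ge2$. Normal forms with digits $0,\dots,d-1$ behave as above. The largest integer outside $\langle b_0,\dots,b_r\rangle$ is $y=(d-1)\sum_{i\ge1}b_i-b_0$; it is prime to $d$ and has degree $r(d-1)-1>c$. For $H=\langle cb_0,\dots,cb_r,y\rangle$, the proof of Proposition \ref{prop:constr} shows that $I_H^*$ has a Gr\"obner basis consisting of $w^d$, $w^cx_0,\dots,w^cx_r$ and forms with leading terms $x_1^d,\dots,x_r^d$. Thus $R_H$ is not Cohen-Macaulay, and $e(H)=d^{n-1}/2$.
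\end{Remark}

\begin{Remark}
The bound $e\le2^{n-1}$ holds for all one-dimensional Cohen-Macaulay local rings with quadratic tangent cone considered in \cite{HS}. The upper bound of Theorem \ref{thm:bounds} does not extend in this way. Take $H$ as in Corollary \ref{cor:five} and a standard basis $f_1,\dots,f_4,g_1,\dots,g_4$ of $I_H$ in which $f_1^*,\dots,f_4^*$ is a regular sequence. Let $A=K[[x_1,\dots,x_5,z_1,\dots,z_4]]/(f_i,z_i^2-g_i)$, so that $K[[H]]=A/(z_1,\dots,z_4)$. The idealization $A\ltimes K[[H]]$ is Cohen-Macaulay, of embedding dimension $10$ and multiplicity $2^8+8$. Its tangent cone $(\gr A)[w]/(w^2,wz_1,\dots,wz_4)$ is quadratic and has depth zero.
\end{Remark}

\section{Prescribed tangent cones and Koszulness}
\label{sec:koszul}

Let $\Gamma\subset\ZZ^m$ be a monoid generated by finitely many vectors on which some linear function $\deg$ equals $1$. Let $E\subset\Gamma$ be a finite set that contains these vectors and is closed under taking summands in $\Gamma$. Then $B=K[\Gamma]/(\Gamma\setminus E)$ is a standard graded artinian algebra with basis $E$. Choose a linear map $\pi\colon\ZZ^m\to\ZZ$ and an integer $e\ge2$ such that
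\begin{equation}
\label{eq:sep}
\gamma\in E,\ \gamma'\in\Gamma,\ \deg\gamma'\le\deg\gamma,\ \pi(\gamma')\equiv\pi(\gamma)\bmod e\quad\Longrightarrow\quad\gamma'=\gamma .
\end{equation}
A general $\pi$ and any large $e$ will do. We write $\ltimes$ for idealization and put $B^+=B\ltimes K(-1)^{e-|E|}$. Thus $B^+$ is obtained from $B$ by adjoining variables that annihilate all the variables.

The next proof uses Kunz's description \cite{Ku} of numerical semigroups by subadditive functions on $\ZZ/e\ZZ$. An earlier transfer of homological pathologies to monomial curves is \cite{FR}.

\begin{Theorem}
\label{thm:real}
Let $\fa\subset B$ be zero, or an ideal with $\fa^2=0$ generated by elements of $E$ of one degree $s\ge3$. There is a numerical semigroup $H$ of multiplicity $e$, independent of $K$, such that
$$R_H\cong B^+[x]\ltimes\fa(s-1),$$
where $B^+[x]$ acts on $\fa$ through its projection onto $B$.
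\end{Theorem}

\begin{proof}
Let $D$ be the largest degree in $E$. By \eqref{eq:sep}, $\pi$ identifies $E$ with a subset of $\ZZ/e\ZZ$. For $\rho\in\ZZ/e\ZZ$ let $d(\rho)$ be the minimum of $D+1$ and of the degrees of all $\gamma\in\Gamma$ with $\pi(\gamma)\in\rho$. Then $d$ is subadditive and agrees with $\deg$ on $E$. Fix an integer $C>2(D+1)^2$ and set
$$\phi(\rho)=Cd(\rho)\ \text{ if }\rho\in E,\qquad \phi(\rho)=Cd(\rho)-d(\rho)^2\ \text{ otherwise.}$$
Call a pair $\rho,\rho'$ \emph{tight} if one of them is $0$, or if both are in $E$ and their sum in $\Gamma$ is in $E$. We claim that $\phi(\rho)+\phi(\rho')>\phi(\rho+\rho')$ for all other pairs. If $d(\rho+\rho')<d(\rho)+d(\rho')$, this follows from the choice of $C$. If equality holds and $\rho+\rho'\notin E$, the difference is at least $2d(\rho)d(\rho')$. If equality holds and $\rho+\rho'\in E$, then $\rho,\rho'$ are represented by $\gamma,\gamma'\in\Gamma$ of degrees $d(\rho),d(\rho')$. By \eqref{eq:sep} we get $\gamma+\gamma'\in E$, so the pair is tight.

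Choose integers $\pi_\rho\in\rho$, with $\pi_\gamma=\pi(\gamma)$ for $\gamma\in E$, and put $w(\rho)=\pi_\rho+Ne\phi(\rho)$ for a large integer $N$. Then $w(\rho)>2e$ for $\rho\ne0$. The number $w(\rho)+w(\rho')-w(\rho+\rho')$ is a multiple of $e$, which is $0$ for tight pairs and at least $(2D+2)e$ for the others. Let
$$H=\{w(\rho)+je:\rho\in\ZZ/e\ZZ,\ j\ge0\}\cup\{w(\gamma)-e:\gamma\in E\cap\fa\}.$$
This set indexes the monomial basis of $R=B^+[x]\ltimes\fa(s-1)$, with the classes outside $E$ corresponding to the new variables of $B^+$. Let $o(h)$ be the degree of the basis element $h$.

Take $h=w(\rho)+je$ and $h'=w(\rho')+j'e$ in $H$, with $-1\le j\le j'$. If $\rho,\rho'$ is not tight, then the product of $h$ and $h'$ in $R$ is zero, $h+h'\in H$, and $o(h+h')\ge j+j'+2D+2>o(h)+o(h')$. If the pair is tight, then $j'\ge0$ because $\fa^2=0$, and again $h+h'\in H$. In that case the product is the basis element $h+h'$, unless $j=-1$ and $j'>0$. Then the product is zero and $o(h+h')-o(h)-o(h')=s-2>0$.

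So $H$ is a numerical semigroup of multiplicity $e$ and $o$ is superadditive. Since $R$ is generated in degree one, $o=\ord$, and hence $R\cong R_H$.
\end{proof}

\begin{Corollary}
\label{cor:flag}
In each of the following situations there is a numerical semigroup $H$ such that $I_H^*$ is generated by quadratic monomials and $R_H$ is not Cohen-Macaulay:
\begin{enumerate}
\item[(i)] $H$ has any given embedding dimension $n\ge5$, and $e(H)=n+3$;
\item[(ii)] $R_H$ has as a retract the Stanley--Reisner ring, modulo the squares of the variables, of any given flag complex of dimension at least $2$;
\item[(iii)] $\dim_K(R_H)_1-\dim_K(R_H)_2=a^3-3a^2$ for any given $a\ge1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (ii), let $E\subset\NN^m$ be the set of faces and let $\fa$ be the top graded piece of $B$. For (iii), apply this to the join of three sets of $a$ points, which has $3a^2$ edges and $a^3$ triangles.

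For (i), take $E=\{0,1\}^3$, $\pi(\gamma)=\gamma_1+2\gamma_2+4\gamma_3$ and $e=n+3\ge8$. In \eqref{eq:sep} we have $0\le\pi(\gamma')\le4\deg\gamma\le\pi(\gamma)+5$, so $\pi(\gamma')=\pi(\gamma)$. Then $\gamma'=\gamma$, because the binary expansion is the unique shortest sum of powers of $2$ with a given value. The embedding dimension is $3+(e-8)+1+1=n$.
\end{proof}

To exclude quadratic Gr\"obner bases in all coordinates we use the following observation.

\begin{Lemma}
\label{lem:coord}
Let $B$ be an artinian standard graded algebra such that $B[x]$ is $G$-quadratic, and let $W\subset B_1$ be a subspace. Then $B$ is defined by a quadratic Gr\"obner basis in coordinates some of which span $W$. The standard monomials are squarefree.
\end{Lemma}

\begin{proof}
Replacing each variable by a nonzero multiple of itself plus a combination of smaller variables does not change the initial ideal. By such a triangular change any given space of linear forms becomes spanned by variables. Do this first for $B_1\subset B[x]_1$. The defining ideal is then generated by polynomials in the variables that span $B_1$, so its reduced Gr\"obner basis involves only these. Then do the same for $W$. The initial ideal is quadratic and contains a power of each variable, hence its square.
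\end{proof}

The idea of converting topological information into the Koszul property of an idealization is taken from D'Al\`i and Venturello \cite{DV}, whose Gorenstein algebras depend on the characteristic in a similar way. We use the M\"obius band with five vertices.

\begin{Theorem}
\label{thm:mobius}
There is a numerical semigroup with Cohen-Macaulay tangent cone which is Koszul if and only if $\operatorname{char}K\ne2$, and which is not $G$-quadratic over any field.
\end{Theorem}

\begin{proof}
Indices are taken modulo $5$. Let $A=K[x_0,\dots,x_4]/(x_0^2,\dots,x_4^2)$. Let $M$ be the $A$-module with basis $\mu_0,\dots,\mu_4$ in degree $1$ and $\nu_0,\dots,\nu_4$ in degree $2$, in which
$$x_{i+2}\mu_i=x_i\mu_{i+1}=\nu_i$$
and all other products of a variable and a basis element vanish. The algebra $B=A\ltimes M$ is of the type considered above: take $\Gamma\subset\ZZ^5\times\ZZ$ generated by the vectors $(\mathbf e_i,0)$ for $x_i$ and $(\mathbf e_i+\mathbf e_{i+1},1)$ for $\mu_i$. Theorem \ref{thm:real} with $\fa=0$ gives $H$ with $R_H=B^+[x]$, where $B^+=A\ltimes M^+$ and $M^+=M\oplus K(-1)^{e-|E|}$.

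The algebra $A$ is Koszul. By Gulliksen's formula for the Poincar\'e series of an idealization \cite[Theorem 2]{Gu}, $B^+$ is Koszul if and only if $M^+$, or equivalently $M$, has a linear $A$-resolution. This happens exactly when the connecting map $\Ext_A(M_2,K)\to\Ext_A(M/M_2,K)$ is injective. The latter is a map of free left modules over
$$\Ext_A(K,K)=K\langle\xi_0,\dots,\xi_4\rangle/(\xi_i\xi_j+\xi_j\xi_i:i\ne j),$$
and up to a global sign it sends $\nu_i^*$ to $\xi_{i+2}\mu_i^*+\xi_i\mu_{i+1}^*$. Its kernel consists of the solutions of
\begin{equation}
\label{eq:band}
p_i\xi_{i+2}+p_{i-1}\xi_{i-1}=0\qquad(0\le i\le4).
\end{equation}
Once the $\xi_i$ are inverted, $p_0$ determines the other $p_i$, and \eqref{eq:band} reduces to $p_0(1+\omega)=0$, where
$$\omega=\xi_0\xi_3^{-1}\xi_1\xi_4^{-1}\xi_2\cdot\xi_0^{-1}\xi_3\xi_1^{-1}\xi_4\xi_2^{-1}.$$
For any invertible $\xi_i$ that commute up to sign we have $\omega=(-1)^c$, where $c$ is the number of anticommuting pairs. Here $c=10$, so the equation is $2p_0=0$. As denominators can be cleared, $H$ is Koszul if and only if $\operatorname{char}K\ne2$.

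Suppose that $H$ is $G$-quadratic. Then it is Koszul, so $\operatorname{char}K\ne2$. By Lemma \ref{lem:coord}, $B^+$ is defined by a quadratic Gr\"obner basis in variables $\mu_j'$ that span $M_1^+$ and five more variables $\ell_1<\dots<\ell_5$. Since $\ell_i^2$ is not standard, its image in $A$ lies in the ideal generated by $\ell_1,\dots,\ell_{i-1}$. In $A$, and in its quotients by variables, the only linear forms with square zero are multiples of variables. So after a triangular change the $\ell_i$ map to the $x_a$ in some order, and we rename them accordingly.

Every monomial that contains two of the $\mu_j'$, or contains one and has degree at least $3$, vanishes in $B^+$. Since $B^+_5\ne0$, the monomial $x_0\cdots x_4$ is standard, and so are the ten $x_ax_b$ with $a\ne b$. The other five standard quadratic monomials form a basis of $M_2$. No two of them contain the same $\mu_j'$, for otherwise some $x_ax_b\mu_j'$ would be standard. Write them as $\nu_j'=x_{a(j)}\mu_j'$ with $1\le j\le5$.

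Choose an integer weight $w$ that induces the term order on quadratic monomials. Let $C_0,C_1$ be anticommuting invertible $2\times2$ matrices over $K$, let $C_2=C_3=C_4=1$, and put $\xi_a=\tau^{-w(x_a)}C_a$ for an indeterminate $\tau$. Now $c=1$, so \eqref{eq:band} has a nonzero solution in row vectors $p_i\in K(\tau)^2$. The linear map $p\colon M_2\to K(\tau)^2$ with $p(\nu_i)=p_i$ then satisfies
$$\sum_a p(x_a\mu)\,\xi_a=0\qquad\text{for all }\mu\in M_1^+ .$$
Choose $j$ for which $\deg_\tau p(\nu_j')-w(\nu_j')$ is largest, and take $\mu=\mu_j'$. For $a\ne a(j)$ the monomial $x_a\mu_j'$ is a combination of standard monomials $\nu_i'$ of smaller weight. Hence the summand with $a=a(j)$ has strictly larger degree in $\tau$ than all the others, a contradiction.
\end{proof}

\begin{Proposition}
\label{prop:char2}
The semigroup $H=\langle8,21,26,27,28\rangle$ is Koszul over every field, and it is not $G$-quadratic in characteristic $2$.
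\end{Proposition}

\begin{proof}
Let $z,x,u,y$ be the variables of $21,26,27,28$, and let
$$B=K[x,y,z,u]/(x^2,y^2,z^2,u^2-xy,ux,uy,uz).$$
The equalities
\begin{gather*}
52=28+3\cdot8,\quad 56=7\cdot8,\quad 42=26+2\cdot8,\quad 54=26+28,\\
53=21+4\cdot8,\quad 55=8+21+26,\quad 48=6\cdot8
\end{gather*}
give a surjection $B[x_1]\to R_H$. The Hilbert function of $B$ is $(1,4,3)$, so $B[x_1]$ is Cohen-Macaulay of multiplicity $8$ and the surjection is an isomorphism. Up to the names of the variables, $B$ is defined by the ideal $J_3$ of \cite[Remark 2.7]{St}. The Koszul filtration given there, namely $0$, $(z)$, $(u,z)$, $(x,z)$, $(x,u,z)$, $(x,y,z)$, $(x,y,z,u)$, is valid over every field.

In characteristic $2$, each element of the span $W$ of $x,y,z$ has square zero and is killed by $u$. If $H$ is $G$-quadratic, Lemma \ref{lem:coord} gives a quadratic Gr\"obner basis for $B$ in variables $w_1,w_2,w_3,\ell$, where the $w_i$ span $W$. After scaling, $u=\ell+w$ with $w\in W$. The quadrics $uw_i$ and $\ell w$ vanish in $B$, so the leading variable of $u$ divides no standard quadratic monomial. The three standard quadratic monomials are then the pairwise products of the other three variables. The product of these three variables is therefore standard, which contradicts $B_3=0$.
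\end{proof}

\section{The proof of the classification}
\label{sec:proof}

We now prove that (i) implies (ii) in Theorem \ref{thm:class}.

\subsection{A splitting lemma}
Here $b_0,\dots,b_r$ is any chain.

\begin{Lemma}
\label{lem:split}
Let $\theta,f,f'\in L_l\setminus\{0\}$. Assume that $f$ or $f'$ has level $l$, and that $(f,f')\ne(b_l,b_l)$ if $l\ge1$. If $w=F_l+f+f'-\theta$ lies in $L$, then $w=u+u'$ for some $u,u'\in L_l$ with $u-f\notin L$ and $u'-f'\notin L$.
\end{Lemma}

\begin{proof}
We use induction on $l$, and we may assume that $f$ has level $l$. If $w-f\notin L$, take $u=w$. So let $w-f\in L$. If $\theta$ has level $l$, take $u=f-b_l$; then $u'-f'=F_l-(\theta-b_l)\notin L$ by (C2). This settles $l=0$. Assume now that $l\ge1$ and $\theta\in L_{l-1}$, and write $f=b_l+f_1$ and $m=2b_l$. By (C3), one of $f_1$ and $f_1+m$ has level $l-1$. Also $f_1+m\ne b_{l-1}$, since its degree is at least $2$.

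Suppose first that $f'\in L_{l-1}$, so that $w=F_{l-1}+(f_1+m)+f'-\theta$. If $f_1+m$ or $f'$ has level $l-1$, apply the induction hypothesis to this pair. The resulting $u,u'$ work, since $u-f=(u-f_1-m)+b_l\notin L$ by (C1). Otherwise $l\ge2$, and $f_1$ has level $l-1$ while $f'$ does not. From $w-f\in L$ and (C1) we get $w-m\in L$. Apply the induction hypothesis to $f_1,f'$ and $w-m$, and add $b_l$ to both summands.

Suppose next that $f'=b_l+f_1'$ with $f_1'\in L_{l-1}$. Not both of $f_1,f_1'$ are zero. After exchanging $f$ and $f'$ if necessary, $f_1'\ne0$ and one of $f_1+m$, $f_1'$ has level $l-1$. By (C1), $w-b_l=F_{l-1}+(f_1+m)+f_1'-\theta$ lies in $L$. Apply the induction hypothesis to it, and add $b_l$ to the second summand.
\end{proof}

\begin{Corollary}
\label{cor:split}
Let $j\ge1$ and $\eta\in G_{j-1}\setminus L$. There is $g\in L_{j-1}$ with
\begin{equation}
\label{eq:g}
g+\eta\notin L\quad\text{and}\quad g+\eta+2b_j\in L .
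\end{equation}
If $f'\in L_{j-1}\setminus\{0\}$ and $\eta+2b_j+f'\in L\setminus\{0\}$, one can require in addition that $g-f'\notin L$.
\end{Corollary}

\begin{proof}
For the first claim take $g=F_{j-1}-\eta$. For the second, apply Lemma \ref{lem:split} with $l=j-1$, $f=2b_j$ and $\theta=\eta+2b_j+f'$, so that $w=F_{j-1}-\eta$. Then $g=u'$ works, by (C2).
\end{proof}

\subsection{A reduction and a double cover}
Let $H$ satisfy (i), and put $e=e(H)$. Choose the relations \eqref{eq:rel} with all $d_i=2$. By Theorem \ref{thm:det} we have $\Delta=2^{n-1}$, so the generators can be listed as $c_0=e,c_1,\dots,c_{n-1}$ with $2c_i\in\langle c_0,\dots,c_{i-1}\rangle$. Adjoining $c_i$ enlarges the group generated by its predecessors by index $1$ or $2$, and the product of these indices is $2^{n-2}$. So the index is $1$ for exactly one generator $y$.

The predecessors of $y$ form a chain. If $y$ has level $r$ for this chain, then $r\ge1$, and $2y\in\langle c_0,\dots,c_{r-1}\rangle$ by (C1). We may therefore move $y$ to the place just after $c_r$. Each later generator is then adjoined by a quadratic gluing, up to dividing by greatest common divisors. Undoing these gluings preserves (i). Thus we may assume that
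$$H=\langle b_0,\dots,b_r,y\rangle,$$
where $b_0=e,b_1,\dots,b_r$ is a chain with $G_r=\ZZ$, the number $y$ is odd, and $2y\in L_{r-1}$. We must show that $y$ is as in Proposition \ref{prop:constr}, possibly after exchanging $y$ and $b_r$.

Put $z=b_r$ and $k=r-1$. Then $G_k=2\ZZ$, the sequence $b_0,\dots,b_k,y$ is also a chain, and
$$H=L_k\cup(y+L_k)\cup(z+L_k)\cup(y+z+L_k).$$
As $y$ and $z$ are distinct minimal generators, $y-z\notin\ZZ e$. In particular $k\ge1$.

We record the parity of the number of summands $y$ in a factorization. Identify $\ZZ$ with $\ZZ\times0\subset\ZZ\times\ZZ/2\ZZ$, and put
$$Y=(y,1),\qquad\tH=L\cup(Y+L),\qquad\cA=\{b_1,\dots,b_r,Y\}.$$
The \emph{value} of $x\in\ZZ\times\ZZ/2\ZZ$ is its first coordinate, and we call $x$ even or odd according to its value. Each $x$ has a unique normal form $\lambda(x)e+\sum_{a\in U(x)}a$ with $U(x)\subset\cA$, and we again put $\deg x=\lambda(x)+|U(x)|$. As before, $\lambda$ and $\deg$ are superadditive, $\tH=\{x:\lambda(x)\ge0\}$, and on $\tH$ the degree is the largest length of a factorization. The automorphism $(x,\epsilon)\mapsto(x,\epsilon+x)$ shows that this construction is symmetric in $y$ and $z$.

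Let $\bar x=x+(0,1)$ and
$$\delta(x)=\deg\bar x-\deg x,\qquad\sigma(x)=\lambda(\bar x)-\lambda(x).$$
These numbers depend only on $U(x)$, so we also regard $\delta$ and $\sigma$ as functions on subsets of $\cA$. Clearly $\delta(\bar x)=-\delta(x)$. Superadditivity, applied to $\bar x+\bar x'=x+x'$ and to $\overline{x+x'}=\bar x+x'$, gives
\begin{gather}
U\cap U'=\emptyset\ \Longrightarrow\ \delta(U)+\delta(U')\le0\ \text{ and }\ \sigma(U)+\sigma(U')\le0,\label{eq:disj}\\
\deg(x+x')=\deg x+\deg x'\ \Longrightarrow\ \delta(x+x')\ge\delta(x).\label{eq:mono}
\end{gather}
Let $\Sigma$ be the sum of the elements of $\cA$. Since $\deg(\Sigma-x)=\deg\Sigma-\deg x$ and $\lambda(\Sigma-x)=-\lambda(x)$, both $\delta$ and $\sigma$ change sign when $U$ is replaced by $\cA\setminus U$.

Call $x$ \emph{double} if $x,\bar x\in\tH$. A double element has degree at least $2$, because its value has two factorizations. A double element $q$ of degree $2$ will be called a \emph{quadric}; it satisfies $\delta(q)\ge0$. The next lemma translates the two hypotheses on $R_H$.

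\begin{Lemma}
\label{lem:hyp}
\begin{enumerate}
\item[(i)] If $x$ is double and $\delta(x)\ge0$, then $x=q+x'$ for a quadric $q$ and some $x'\in\tH$ with $\deg x'=\deg x-2$. In particular, the ideal $W=L\cap(y+L)$ of $H$ is generated by the values of the quadrics.
\item[(ii)] If $a\in\cA$ and $\delta(a)\le0$, then $\deg(a+q)=3$ for some quadric $q$.
\item[(iii)] There is a partition $\cA=\cA_1\cup\cA_2$ such that $U(x)$ meets both parts whenever $x$ is double, $\lambda(x)=0$ and $\delta(x)\ge0$. In particular, the supports of three quadrics never form a triangle.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Each monomial is a factorization, so it represents an element of $\tH$. On forms of degree $\deg x$, let $\psi$ be the sum of the coefficients of the monomials that represent $x$. Longest factorizations of $x$ and $\bar x$ give a binomial in $I_H$ whose initial form has degree $\deg x$ and is not killed by $\psi$. Since $H$ is quadratic, there are a monomial $\nu$ and a binomial $\mu-\mu'\in I_H$ with $2=\deg\mu\le\deg\mu'$ and $\psi(\nu(\mu-\mu')^*)\ne0$.

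The monomials $\mu$ and $\mu'$ represent different elements. Otherwise either $\deg\mu'=2$ and the two terms cancel under $\psi$, or $\nu\mu'$ is a factorization of $x$ longer than $\deg x$. After exchanging $\mu$ and $\mu'$ if necessary, $\mu$ has degree $2$ and $\nu\mu$ represents $x$. Let $q$ and $x'$ be the elements represented by $\mu$ and $\nu$. Their degrees are as claimed, by superadditivity. The last assertion follows because $W$ is the set of values of the double elements.

(ii) For large $N$ the element $x=\Sigma-a+Ne$ is double, and $\delta(x)=-\delta(a)\ge0$. Write $x=q+x'$ as in (i). Then $3\le\deg(a+q)\le\deg(a+x)-\deg x'=3$.

(iii) Choose $h\in H$ with $\ord(h+e)>\ord(h)+1$. A longest factorization of $h+e$ represents an element $v+e\in\tH$, where $v$ has value $h$ and $\deg v>\ord(h)$. Hence $v\notin\tH$ and $\bar v\in\tH$. For $\cA_1=U(\bar v)$ and its complement $\cA_2$ we get $\delta(\cA_1)>0$ and $\sigma(\cA_2)>0$. Any $x$ as in the statement has $\delta(x)\ge0$ and $\sigma(x)\ge0$, so \eqref{eq:disj} applies.
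\end{proof}

\subsection{The quadrics}
We determine the quadrics in five steps.

\medskip\noindent
\textbf{Step 1.} \emph{No quadric $q\in L_k$ has $\delta(q)>0$.}

Call a pair of disjoint sets $X,X'\subset\cA$ \emph{balanced} if $\overline{\sum X}-\sum X'\in\ZZ e$. Then $\delta(X)=-\delta(X')$. By \eqref{eq:disj}, a set $U$ with $\delta(U)>0$ meets $X\cup X'$, and if it misses $X'$, then $\delta(X)>0$.

If $\xi\in\ZZ$ has level $p>j\ge1$, then there are signs for which
\begin{equation}
\label{eq:signs}
\xi\pm b_p\pm\dots\pm b_{j+1}\in G_{j-1}.
\end{equation}
Indeed, by (C3) one of $\xi\pm b_p$ has level $p-1$ and the other has smaller level. Take the latter if $p=j+1$; otherwise take the former and continue.

Let $1\le j\le k$. Applying \eqref{eq:signs} to $y$, we find a partition $X\cup X'$ of $\{b_{j+1},\dots,b_r,Y\}$ with $\xi=\overline{\sum X}-\sum X'\in G_{j-1}$. The pair $X$, $X'\cup U(\xi)$ is balanced and misses $b_j$, so $\delta(b_j)\le0$. Also $\delta(\emptyset)\le0$. Hence a counterexample $q$ has the form $b_i+b_j$ with $1\le i<j\le k$.

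Take $X,X',\xi$ for this $j$. If $\xi$ has level less than $i$, the balanced pair above misses both $b_i$ and $b_j$. If the level exceeds $i$, a second use of \eqref{eq:signs} produces a balanced pair missing both. So $\xi$ has level $i$. Then the pair $X\cup\{b_i\}$, $X'\cup U(\xi+b_i)$ is balanced, and its second member misses $b_i$ and $b_j$. Therefore $\delta(X\cup\{b_i\})>0$, and by symmetry $\delta(X'\cup\{b_i\})>0$.

By \eqref{eq:disj}, a set $U$ with $\delta(U)\ge0$ and $b_i\notin U$ must now contain $b_j$, an element of $X$ and an element of $X'$. In particular, every quadric has $b_i$ in its support. Lemma \ref{lem:hyp}(ii) gives a quadric $b_i+a$, with $a\in\cA\cup\{e\}$ and $a\ne b_i$, such that $\deg(2b_i+a)=3$. Then $\delta(2b_i+a)\ge0$ by \eqref{eq:mono}. But $U(2b_i+a)\subset\{b_1,\dots,b_{i-1},a\}$, a contradiction.

\medskip\noindent
\textbf{Step 2.} \emph{We have $y+z\in L_k$. So $Y+z$ is a quadric, and every even quadric has value $y+z$.}

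If $q$ is an even quadric, then one of $q,\bar q$ lies in $L_k$ and the other in $Y+z+L_k$. By Step 1 the latter has degree $2$, so it is $Y+z$. It remains to prove that $y+z\in L_k$.

Suppose not. Then all quadrics are odd, and $F_k-y-z\in L_k$ by (C2). So $h=F_k+b_k$ lies in $W$. By Lemma \ref{lem:hyp}(i), $h=h_0+h_1$ with $h_0\in W$ and $h_1\in H$ both odd. Now $h_0$ lies in both $y+L_k$ and $z+L_k$, and $h_1$ lies in one of them. Hence $h-2y\in L$ or $h-2z\in L$. This contradicts (C2), because $2y-b_k$ and $2z-b_k$ belong to $L$.

\medskip\noindent
\textbf{Step 3.} \emph{There are two odd quadrics with different values.}

The odd part of $W$ is $y+I$, where $I=\{s\in L_k:s+y-z\in L\}$. Note that $2z,\,y+z\in I$. Let $l$ be the level of $y-z$, so $1\le l\le k$. The element $\eta=y-z-b_l\in G_{l-1}$ is not in $L$, since $y$ is a minimal generator. Let $g\in L_{l-1}$ be the least element that satisfies \eqref{eq:g} with $j=l$ and, in case $l=k$, also $g-(2z-b_k)\notin L$. It exists by Corollary \ref{cor:split}, because for $l=k$ we have $\eta+2b_k+(2z-b_k)=y+z\in L$.

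Then $b_l+g\in I$, and we claim that it is not of the form $s+s'$ with $s\in I$ and $s'\in L_k\setminus\{0\}$. Suppose it is. By (C1) we may transfer from $s$ to $s'$ the elements $b_j\in U(s)$ with $j>l$. Then $s,s'\in L_l$, and exactly one of them has level $l$. If it is $s'$, then $g\in s+L$ and $s+\eta\in L$ by (C1), so $g+\eta\in L$. If it is $s$, then $s-b_l=g-s'$ satisfies the conditions imposed on $g$. Both are impossible, and the claim follows.

The level of $y+z=(y-z)+2z$ is not $l$, so $b_l+g\ne y+z$. Also $b_l+g\ne2z$, by comparing levels if $l<k$ and by the choice of $g$ if $l=k$. Write $h=y+b_l+g$ as $h_0+h_1$, where $h_0$ is the value of a quadric and $h_1\in H$. If $h_0=y+z$, then $b_l+g$ lies in $y+z+L_k$ or in $2z+L_k$, against the claim. So $h_0\in y+I$. Then $h_1$ is even, hence in $L_k$ by Step 2, and the claim gives $h=h_0$.

Thus some odd quadric has a value $h$ such that $h-y$ has level $l$ and $h-z$ has smaller level. Exchanging $y$ and $z$ gives a second value.

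\medskip\noindent
\textbf{Step 4.} \emph{After possibly exchanging $y$ and $z$, the odd quadrics are the elements $Y+b_v$ for $v$ in a set $V'\subset\{0,\dots,k\}$ with $|V'|\ge2$, and all of them have $\delta>0$.}

An odd quadric has the form $Y+b_v$ or $z+b_w$ with $0\le v,w\le k$. Suppose both forms occur, and take one of each. Their supports are disjoint, since otherwise they would form a triangle with $\{Y,z\}$. By \eqref{eq:disj} both have $\delta=0$. So $\overline{Y+b_v}=z+b_{w'}$ and $\overline{z+b_w}=Y+b_{v'}$ are quadrics, again with disjoint supports. Then $b_v+b_w=b_{v'}+b_{w'}$ is an equality of normal forms. As $y\ne z$, we have $w'\ne v$, so $w'=w$ and $y+b_v=z+b_w$. It follows that all odd quadrics have the same value, against Step 3.

Hence only one form occurs. In particular $\bar q$ is not a quadric when $q$ is an odd quadric, which means that $\delta(q)>0$.

\medskip\noindent
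\textbf{Step 5.} \emph{The only even quadric is $Y+z$, and $0\in V'$.}

By Step 2, another even quadric would be $\overline{Y+z}$, which lies in $L_k$. By \eqref{eq:disj} its support would meet $U(Y+b_v)$ for every $v\in V'$. So it would be $b_v+b_w$ with distinct $v,w\in V'\setminus\{0\}$, and we would have a triangle.

Suppose that $0\notin V'$. If $\delta(Y)>0$, apply Lemma \ref{lem:hyp}(i) to $Y+Ne$ for large $N$. A factorization of this element of length $N+1$ contains $Y$, and its other summands must all equal $e$. Since $2e$ is not double, $Y+e$ is a quadric, a contradiction. So $\delta(Y)\le0$. By Lemma \ref{lem:hyp}(ii) there is a quadric $q$ such that the double element $x=Y+q$ has degree $3$. Then $\delta(x)\ge\delta(q)$ by \eqref{eq:mono}.

If $q$ is odd, then $x\in L_k$ and $\delta(x)>0$. This contradicts \eqref{eq:disj}, because $\delta(Y+z)\ge0$. If $q=Y+z$, then $U(x)$ contains $z$ but not $Y$, and it meets $\{Y,b_v\}$ for all $v\in V'$. So $x=z+b_v+b_w$ with distinct $v,w\in V'$. Lemma \ref{lem:hyp}(iii), applied to $Y+z$, $Y+b_v$ and $Y+b_w$, puts $z,b_v,b_w$ in the same part of $\cA$. This contradicts the same statement applied to $x$.

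\subsection{End of the proof}
By Steps 4 and 5, $\delta(Y)>0$, and $y+e$ is an element of $L$ of degree at least $3$. Since $y\notin L$, this gives
$$y=\sum_{i\in T}b_i-e\qquad\text{with }T\subset\{1,\dots,r\},\ |T|\ge3 .$$
We already know that $2y\in L$. Let $J=\{s\in L:s+y\in L\}$ and $V=\{v:b_v\in J\}$. It remains to show that $T\subset V$.

Every quadric is $Y+b_v$ for some $v\in V$. For $s\in J$ the element $Y+s$ is double, and $\delta(Y+s)>0$ by \eqref{eq:mono}. So Lemma \ref{lem:hyp}(i) gives $J=\bigcup_{v\in V}(b_v+L)$. For $1\le j\le r$ put
$$J_j=(J\cap L_j)\setminus\bigcup_{v\in V,\,v\le j}(b_v+L),\qquad \eta_j=\sum_{i\in T,\,i<j}b_i-e .$$
Then $J_r=\emptyset$ and $\eta_j\in G_{j-1}\setminus L$. We use the following fact.
\begin{enumerate}
\item[$(*)$] If $j\in T\setminus V$ and $g\in L_{j-1}$ satisfies \eqref{eq:g} with $\eta=\eta_j$, then $g+b_j\in J_j$.
\end{enumerate}
Indeed, by (C1) the conditions \eqref{eq:g} say that $g\notin J$ and $g+b_j\in J$. If $g+b_j\in b_v+L$ with $v\in V$ and $v<j$, then $g\in b_v+L\subset J$ by (C1), which is false.

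Suppose that $T\not\subset V$. By $(*)$ and Corollary \ref{cor:split}, some $J_j$ is nonempty. Take the largest such $j$. As $J_{j+1}=\emptyset$, we have $j+1\in V$ and $J_j\subset b_{j+1}+L$. By (C1) and (C3) this improves to
\begin{equation}
\label{eq:last}
J_j\subset2b_{j+1}+L=b_j+f'+L,\qquad\text{where }f'\in L_{j-1}\setminus\{0\}.
\end{equation}
In particular $j\notin V$. We have $f'+b_j=2b_{j+1}\in J$. On the other hand $f'\notin J$: otherwise $f'$, being a summand of an element of $J_j$, would lie in $J_j$, against \eqref{eq:last}. By (C1), $b_j$ must then occur in the normal form of $f'+y$, which means that $j\in T$.

Now $f'+b_j\in J$ says that $\eta_j+2b_j+f'\in L$, and this number is positive. By Corollary \ref{cor:split} and $(*)$ there is $g$ with $g+b_j\in J_j$ and $g-f'\notin L$. This contradicts \eqref{eq:last}. Hence $T\subset V$, condition \eqref{eq:T} holds, and Theorem \ref{thm:class} is proved. \qed

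\end{document}
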